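\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Euler's constant and alternating series]{Euler's constant, alternating series, and\\ the criterion of Sondow and Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler's constant, $q$-logarithm, alternating series, irrationality}
\subjclass[2020]{Primary 11Y60; Secondary 11J72}

\begin{document}

\begin{abstract}
We give a short proof of the Sondow--Zudilin criterion for the rationality of Euler's constant $\gamma$ in terms of $2$-logarithms. It uses neither integrals nor the Prime Number Theorem. The tools are Leibniz's estimate for alternating series, a telescoping sum and one trinomial coefficient. We also recover the accompanying irrationality test and asymptotic formulas, and show that the base $q$ extension of Gosper's series converges exactly when $q\le6$.
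\end{abstract}

\maketitle

Put $H_a=1+\frac12+\dots+\frac1a$, with $H_0=0$. Euler's constant is
\[
\gamma=\lim_{a\to\infty}h(a),\qquad\text{where}\quad h(a)=H_{a-1}-\log a .
\]
We write $d_a$ for the least common multiple of $1,2,\dots,a$, and $\{x\}$ for the fractional part of $x$.

Sondow \cite{S} characterized the rationality of $\gamma$ by the fractional parts of certain linear forms in logarithms, and Pr\'evost \cite{P} extended his construction by Pad\'e approximation. Sondow and Zudilin \cite{SZ} found a counterpart built from values of the $q$-logarithm
\[
\ln_q(1+z)=\sum_{\mu=1}^\infty\frac{(-1)^{\mu-1}z^\mu}{q^\mu-1},\qquad |z|<q,
\]
with $q=2$. Their Rationality Criterion \cite[Theorem 2]{SZ} is our main subject. Its original proof starts from Vacca's series \cite{V} and converts a double series into an integral of Catalan's type. It then estimates that integral in terms of a real parameter, studies the dependence on the parameter, and applies the Prime Number Theorem.

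We avoid all of these steps. The double series is made up of alternating series, and their first terms already bound it well enough. The constant $\gamma$ enters directly through its definition. The criterion then reduces to the numerical inequality $12<5^5/4^4$. The complete proof consists of Lemmas 1--3 and Theorem 1. The remaining sections treat other results of \cite{SZ} and are not needed for it.

A geometric series gives the one property of the $q$-logarithm that we use (it is Lemma 1 of \cite{SZ}). For $0<k<q^{n+1}$,
\begin{equation}\label{qlog}
\sum_{\nu>n}\frac1{q^\nu+k}
=\frac1k\sum_{\nu>n}\sum_{\mu\ge1}(-1)^{\mu-1}\Bigl(\frac k{q^\nu}\Bigr)^\mu
=\frac1k\ln_q\Bigl(1+\frac k{q^n}\Bigr),
\end{equation}
the double series being absolutely convergent.

\tableofcontents

\section{Linear forms from alternating series}

For integers $m\ge0$ and $a\ge1$, let
\begin{equation}\label{R}
R_m(a)=\frac{m!}{a(a+1)\cdots(a+m)}=\sum_{j=0}^m\binom mj\frac{(-1)^j}{a+j},
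\qquad
S_m(a)=\sum_{t=0}^\infty(-1)^tR_m(a+t).
\end{equation}
In Sections 1--3 we put $N=2^n$, where $n\ge0$, and assume $0\le m\le2N$. The quantities studied in \cite{SZ} are
\begin{align*}
I_{n,m}&=\sum_{\nu>n}S_m(2^\nu),\\
L_{n,m}&=2^mn\log2+\sum_{j=2}^m\binom mj\sum_{k=1}^{j-1}\frac{(-1)^{k-1}}k\ln_2\Bigl(1+\frac kN\Bigr).
\end{align*}

\begin{lemma}\label{small}
We have
\[
0<I_{n,m}<\frac1N\binom{2N+m}m^{-1}.
\]
\end{lemma}

\begin{proof}
Since $R_m(a)$ decreases strictly to $0$ as $a$ grows, Leibniz's estimate gives
\[
0<S_m(a)<R_m(a)=\frac1a\binom{a+m}m^{-1}\le\frac1a\binom{2N+m}m^{-1}
\qquad\text{for } a\ge2N.
\]
Sum over $a=2N,4N,8N,\dots$.
\end{proof}

\begin{lemma}\label{form}
We have
\[
I_{n,m}=2^m\gamma+L_{n,m}-A_{n,m},\qquad\text{where}\quad A_{n,m}=2^mH_N-\frac1N .
\]
\end{lemma}

\begin{proof}
The alternating series for $\log2$ shows that
\[
S_0(2a)=\sum_{l=1}^{2a-1}\frac{(-1)^{l-1}}l-\log2=H_{2a-1}-H_{a-1}-\log2=h(2a)-h(a).
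\]
Hence $\sum_{\nu>n}S_0(2^\nu)$ telescopes to $\gamma-h(N)$. By the partial fractions in \eqref{R},
\begin{align*}
S_m(a)&=\sum_{j=0}^m\binom mj\sum_{k\ge j}\frac{(-1)^k}{a+k}\\
&=2^mS_0(a)-\frac{2^m-1}a+\sum_{j=2}^m\binom mj\sum_{k=1}^{j-1}\frac{(-1)^{k-1}}{a+k}.
\end{align*}
Summing over $a=2N,4N,8N,\dots$ and using \eqref{qlog}, we get
\[
I_{n,m}=2^m(\gamma-H_{N-1})-\frac{2^m-1}N+L_{n,m},
\]
which is the assertion.
\end{proof}

\begin{remark}
The partial fraction step is that of \cite[Lemma 2]{SZ}. The telescoping is classical and underlies Vacca's series, whose history is given in \cite{S2}. It also shows that the double sum $\sum_{\nu=1}^n\sum_{l<2^\nu}(-1)^{l-1}/l$ in \cite[Lemma 4]{SZ} equals $H_{N-1}$, so our $A_{n,m}$ is the same number as theirs.
\end{remark}

\section{The rationality criterion}

A crude bound for the least common multiple suffices. We prove it by Chebyshev's method, with the well-known choice $\frac12+\frac13+\frac16=1$. (Hanson \cite{H} obtained $d_a<3^a$ by a longer argument of the same kind.)

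\begin{lemma}\label{lcm}
We have $d_a=O(12^{a/2})$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Let $T=(6k)!/\bigl((3k)!\,(2k)!\,k!\bigr)$. Then $3^{3k}2^{2k}T\le(3+2+1)^{6k}$, that is, $T\le432^k$. The exponent of a prime $p$ in $T$ is $\sum_{j\ge1}\varphi(6k/p^j)$, where
\[
\varphi(x)=\lfloor x\rfloor-\lfloor x/2\rfloor-\lfloor x/3\rfloor-\lfloor x/6\rfloor .
\]
The integer $\varphi(x)=\varphi(\lfloor x\rfloor)$ is never negative, and it is positive for $1\le x<6$. So each prime power $p^j$ in $(k,6k]$ contributes a factor $p$ to $T$, whence $d_{6k}\le432^kd_k$.

Put $\lambda=\sqrt{12}$. As $432\lambda<1728=\lambda^6$, there is $a_0\ge1$ such that $(432\lambda)^{\lceil a/6\rceil}\le\lambda^a$ for all $a>a_0$. With $C=d_{a_0}$, the bound $d_a\le C\lambda^a$ is clear for $a\le a_0$. For $a>a_0$ it follows by induction, on taking $k=\lceil a/6\rceil<a$:
\[
d_a\le432^kd_k\le C(432\lambda)^k\le C\lambda^a.\qedhere
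\]
\end{proof}

\begin{theorem}[Rationality Criterion of Sondow and Zudilin]\label{main}
Euler's constant is rational if and only if
\begin{equation}\label{crit}
\{d_{2^n}L_{n,m}\}=d_{2^n}I_{n,m}
\end{equation}
for all sufficiently large $n$ and all $m$ with $2^{n-1}\le m\le2^{n+1}$.
\end{theorem}

\begin{proof}
Since $d_NA_{n,m}$ is an integer, Lemma \ref{form} gives
\begin{equation}\label{cong}
d_NL_{n,m}\equiv d_NI_{n,m}-2^md_N\gamma\pmod1 .
\end{equation}
If \eqref{crit} holds, then $2^md_N\gamma$ is an integer, so $\gamma$ is rational.

Conversely, if $\gamma$ is rational, then $d_N\gamma$ is an integer for large $n$, and we need only check that $0<d_NI_{n,m}<1$. Put $M=N/2$. By Lemmas \ref{small} and \ref{lcm}, uniformly for $M\le m\le2N$,
\[
0<d_NI_{n,m}<d_{2M}\binom{5M}M^{-1}=O\biggl(12^M\binom{5M}M^{-1}\biggr).
\]
This tends to $0$, because $\binom{5M+5}{M+1}\big/\binom{5M}M\to5^5/4^4>12$ as $M\to\infty$.
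\end{proof}

\begin{remark}
As with the criteria in \cite{S}, a single instance of \eqref{crit} already forces $\gamma$ to be rational.
\end{remark}

\section{Approximating and testing Euler's constant}

Theorems 3 and 4 of \cite{SZ} need Lemma \ref{small} in exponential form. For positive integers $a$ and $m$, the largest of the $a+m+1$ terms in the binomial expansion of $(a+m)^{a+m}$ is $\binom{a+m}ma^am^m$. Take $a=2N$ and $1\le m\le2N$. Since $a+m+1\le5N$, we obtain
\begin{equation}\label{exp}
0<I_{n,m}<5\biggl(\frac{r^r}{(r+1)^{r+1}}\biggr)^m,\qquad\text{where}\quad r=\frac{2N}m .
\end{equation}

\begin{theorem}
As $n\to\infty$, the difference $\gamma-(A_{n,m}-L_{n,m})/2^m$ is
\[
O\bigl(2^{-6N}\bigr),\qquad O\bigl((2/27)^N\bigr),\qquad O\bigl((128/3125)^{N/2}\bigr),\qquad O\bigl(N^{-2}\bigr)
\]
for $m=2N$, $m=N$, $m=N/2$ and $m=1$, respectively.
\end{theorem}

\begin{proof}
By Lemma \ref{form}, the difference equals $I_{n,m}/2^m$. Use \eqref{exp} with $r=1,2,4$ in the first three cases, and Lemma \ref{small} in the last.
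\end{proof}

The next theorem has explicit constants, so it needs an explicit prime number estimate. As in \cite{SZ}, we quote one from Rosser and Schoenfeld \cite{RS}: $\log d_a<1.03883\,a$ for all $a\ge1$. In particular, $d_a<8^{a/2}$.

\begin{theorem}[Irrationality Test]
If $n\ge1$ and
\[
\{d_NL_{n,N}\}>6\,(128/729)^{N/2},
\]
then $2^Nd_N\gamma$ is not an integer. If this happens for infinitely many $n$, then $\gamma$ is irrational.
\end{theorem}

\begin{proof}
If $2^Nd_N\gamma$ were an integer, then \eqref{cong} and \eqref{exp} would give
\[
\{d_NL_{n,N}\}\le d_NI_{n,N}<8^{N/2}\cdot5\,(4/27)^N=5\,(128/729)^{N/2},
\]
a contradiction. The second claim follows because every positive integer divides $d_N$ for large $n$.
\end{proof}

\section{Base $q$ formulas}

Fix an integer $q\ge2$ and put
\[
F(x)=1+x+\dots+x^{q-1},\qquad G(x)=\frac{q-F(x)}{1-x},\qquad
K(x)=\frac{G(x)}{F(x)}=\frac q{1-x^q}-\frac1{1-x}.
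\]
The polynomial $G$ has positive integer coefficients, so $K>0$ on $[0,1]$. The same telescoping as before now gives the tails of Ramanujan's integral for $\gamma$. For that integral, which is the case $n=0$ below, see \cite{BB} and the generalizations in \cite{HP}.

\begin{lemma}\label{ram}
For $n\ge0$, we have
\[
\sum_{\nu>n}\int_0^1K(x)x^{q^\nu-1}\,dx=\gamma-h(q^n).
\]
\end{lemma}

\begin{proof}
Since $F'(x)/F(x)=1/(1-x)-qx^{q-1}/(1-x^q)$, for each integer $a\ge1$ we have
\[
K(x)x^{qa-1}=\frac{1-x^{qa-1}}{1-x}-qx^{q-1}\frac{1-x^{q(a-1)}}{1-x^q}-\frac{F'(x)}{F(x)}.
\]
The integral over $[0,1]$ is $H_{qa-1}-H_{a-1}-\log q=h(qa)-h(a)$. Sum over $a=q^n,q^{n+1},\dots$.
\end{proof}

Now let $N=q^n$ and $m=(N-1)/(q-1)$. Since $F$ divides $(q-F)^m-q^m$, we can define integers $b_l$ by
\begin{equation}\label{b}
K(x)\bigl(q-F(x)\bigr)^m=q^mK(x)+\sum_{l=0}^{N-2}b_lx^l .
\end{equation}
Put
\[
L'=q^mn\log q+\sum_{l=1}^{N-2}\frac{b_l}l\ln_q\Bigl(1+\frac lN\Bigr),
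\qquad
A'=q^mH_N-\frac{(q-1)^m}N .
\]
These are the numbers $L'_{n,m,q}$ and $A'_{n,m,q}$ of \cite[Lemma 10]{SZ}; the large bracket in the definition of the latter is $\sum_{\nu=1}^n(H_{q^\nu-1}-H_{q^{\nu-1}-1})=H_{N-1}$. The following is \cite[Theorem 9]{SZ}, with the factor $q$ in the error bound lowered to $\gamma$.

\begin{theorem}[Base $q$ Asymptotic Formula]
We have
\[
0<\gamma-\frac{A'-L'}{q^m}\le\frac\gamma{(2eq)^m}.
\]
\end{theorem}

\begin{proof}
Multiply \eqref{b} by $x^{q^\nu-1}$, integrate, and sum over $\nu>n$. Setting $x=0$ in \eqref{b} gives $b_0=(q-1)\bigl((q-1)^m-q^m\bigr)$, so Lemma \ref{ram} and \eqref{qlog} yield
\[
I':=\sum_{\nu>n}\int_0^1K(x)\bigl(q-F(x)\bigr)^mx^{q^\nu-1}\,dx=q^m\gamma+L'-A'.
\]
For $x=e^{-t}$ with $t>0$, the inequalities $1-e^{-u}\le u\le e^{u-1}$ give
\[
0<q-F(x)=\sum_{j=1}^{q-1}(1-e^{-jt})\le\frac{q(q-1)t}2\le\frac{x^{-q(q-1)}}{2e}.
\]
Also $q^\nu-q(q-1)m=q^n(q^{\nu-n}-q)+q\ge q^{\nu-n}$ for $\nu>n$. Therefore, by Lemma \ref{ram} with $n=0$,
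\[
0<I'\le\frac1{(2e)^m}\sum_{\nu>n}\int_0^1K(x)x^{q^{\nu-n}-1}\,dx=\frac\gamma{(2e)^m}.\qedhere
\]
\end{proof}

Finally, we turn to the extension of Gosper's series \cite{G}. In \cite[Theorem 5]{SZ} it is stated for all $q\ge2$ and derived by a hypergeometric transformation. It can be read off from the Taylor expansion of $K$ at $1$, which also shows that $q$ must be restricted. For a primitive $q$-th root of unity $\epsilon$, let
\[
\chi_q(k)=\sum_{l=1}^{q-1}\epsilon^{kl}\prod_{\substack{1\le j<q\\ j\ne l}}(1-\epsilon^j)^{k+1}.
\]

\begin{theorem}\label{gos}
The numbers $\chi_q(k)$ are integers independent of $\epsilon$. For $2\le q\le6$, we have the absolutely convergent series
\begin{equation}\label{gosper}
\gamma=\sum_{\nu=1}^\infty\sum_{k=0}^\infty\frac{(-1)^k\chi_q(k)}{q^{\nu+k+1}\binom{q^\nu+k}k}.
\end{equation}
For $q\ge7$, each inner series in \eqref{gosper} diverges.
\end{theorem}

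\begin{proof}
We have $K(x)=\sum_{l=1}^{q-1}(1-\epsilon^lx)^{-1}$ and $\prod_{j=1}^{q-1}(1-\epsilon^j)=F(1)=q$. Hence
\[
K(x)=\sum_{k=0}^\infty c_k(1-x)^k,\qquad
c_k=\sum_{l=1}^{q-1}\frac{(-\epsilon^l)^k}{(1-\epsilon^l)^{k+1}}=\frac{(-1)^k\chi_q(k)}{q^{k+1}}.
\]
The radius of convergence is $2\sin(\pi/q)$, the distance from $1$ to the nearest pole of $K$. As $K\in\mathbb Q(x)$, the algebraic integer $\chi_q(k)$ is rational and does not depend on $\epsilon$. The general term of \eqref{gosper} is
\[
c_kR_k(q^\nu)=c_k\int_0^1(1-x)^kx^{q^\nu-1}\,dx .
\]

If $q\le6$, then $|1-\epsilon^l|\ge1$, so $|c_k|\le q-1$. Since $\sum_{\nu,k}R_k(q^\nu)=\sum_\nu1/(q^\nu-1)$ is finite, we may sum under the integral sign, and Lemma \ref{ram} with $n=0$ gives \eqref{gosper}.

If $q\ge7$, then $\limsup|c_k|^{1/k}>1$, while $1/R_k(q^\nu)$ is a polynomial in $k$. So the terms of each inner series are unbounded.
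\end{proof}

\begin{example}
For $q=2$ we have $(-1)^k\chi_2(k)=1$. The terms with $k=0$ add up to $\frac12$. Grouping the others by $\mu=\nu+k$ gives Gosper's series in the form of \cite[Theorem 1]{SZ}:
\[
\gamma=\frac12+\sum_{\mu=2}^\infty\frac1{2^{\mu+1}}\sum_{k=1}^{\mu-1}\binom{2^{\mu-k}+k}k^{-1}.
\]
\end{example}

\section{Concluding remarks}

The divergence in Theorem \ref{gos} disappears if $K$ is expanded in powers of $q-F$, the damping factor used in \cite[Section 9]{SZ}. On $[0,1]$ we have $0\le q-F\le q-1$, so $1/F=\sum_{k\ge0}(q-F)^k/q^{k+1}$. Lemma \ref{ram} and monotone convergence then give, for every $q\ge2$,
\[
\gamma=\sum_{\nu=1}^\infty\sum_{k=0}^\infty\frac1{q^{k+1}}\int_0^1G(x)\bigl(q-F(x)\bigr)^kx^{q^\nu-1}\,dx .
\]
The terms are positive rational numbers, and the case $q=2$ is again Gosper's series.

We have not treated the base $3$ variants in \cite[Section 8]{SZ}, nor the lower bounds given there and in \cite[Sections 2 and 9]{SZ} for the sizes of the linear forms. The Rationality Criterion depends on none of these.

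\end{document}
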